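\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A temporal local limit theorem over all rotations]{A temporal Local Limit Theorem for interval cocycles over all irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deterministic random walk generated by an irrational rotation by $\alpha$ and the centered indicator of an interval of length $\beta$. Bromberg and Ulcigrai proved a temporal Central Limit Theorem for this walk under Diophantine conditions on both parameters. We prove a \emph{temporal Local Limit Theorem} with no Diophantine condition. It holds at the continued fraction denominators $q_n$, uniformly in the initial point, for every irrational $\alpha$ and every $\beta$ for which the walk is unbounded. The local profile is a Gaussian density convolved with explicit uniform densities. We also find all triples $(\alpha,\beta,x)$ for which a temporal distributional limit exists along the full sequence of times. The criterion is a Lindeberg condition on the numbers $a_{k+1}\|q_k\beta\|$ and does not involve the initial point $x$. When it holds, the limit is Gaussian and the local theorem is valid at all times.
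\end{abstract}

\maketitle

\section{introduction and results}

This article describes, at the scale of a single step, how the discrepancy sums of an interval are distributed along an orbit of an arbitrary irrational rotation. We define the relevant limit theorems in Section \ref{s:defs} and review earlier work in Section \ref{s:history}. Our results, Theorems \ref{thm:local} and \ref{thm:class}, are stated in Section \ref{s:main}, and Section \ref{s:outline} explains the method.

\subsection{Global and local temporal limits}\label{s:defs}

Let $\T=\R/\Z$, let $0<\alpha<1$ be irrational and let $0<\beta<1$. We consider the function and the Birkhoff sums
\[
f=f_\beta=\ind_{[0,\beta)}-\beta,\qquad S_i(x)=\sum_{0\le s<i}f(x+s\alpha).
\]
A \emph{temporal distributional limit theorem} (temporal DLT) holds along the orbit of $x$ if there are $\mathsf A_N\in\R$, $\mathsf B_N\to\infty$ and a non-constant random variable $Y$ such that $(S_i(x)-\mathsf A_N)/\mathsf B_N$ converges in law to $Y$, when $i$ is uniform in $\{0,\dots,N-1\}$ and $N\to\infty$. If $Y$ is a standard Gaussian variable $\cN$, we speak of a \emph{temporal CLT}.

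Such a theorem counts visits to intervals of length comparable to $\mathsf B_N$. A \emph{local} limit theorem counts visits to sets of fixed size, so it has to take the arithmetic of the sums into account. The points
\[
g_i(x):=(i\alpha,S_i(x))\in\T\times\R
\]
all lie in the closed subgroup $H$ generated by $(\alpha,-\beta)$ and $(0,1)$. For example, $H=\T\times\R$ if $1,\alpha,\beta$ are rationally independent, and $H=\T\times\frac1d\Z$ if $\beta$ is rational with denominator $d$. We denote by $\mu$ the Haar measure of $H$ for which $H\cap(\T\times[0,1))$ has mass one.

\subsection{Beck's theorem and later developments}\label{s:history}

Beck \cite{Beck} proved the temporal CLT for quadratic $\alpha$, rational $\beta$ and $x=0$. A geometric proof for $\beta=1/2$ was given in \cite{ADDS}, together with the limit law of the number of visits to zero, and the method was extended to all rational $\beta$ and all $x$ in \cite{DS1}. Bromberg and Ulcigrai \cite{BU} proved the temporal CLT along every orbit when $\alpha$ is badly approximable and $\beta$ is \emph{badly approximable with respect to} $\alpha$, that is, $\inf_{q\ne0}|q|\,\|q\alpha-\beta\|>0$. (Here $\|\cdot\|$ is the distance to $\Z$.) They asked whether more values of $\beta$ can be allowed.

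Borda \cite{Borda} estimated the temporal variance. For $\alpha=[0;a,a,\dots]$ he also proved a CLT for functions of bounded variation whose variance grows fast enough. For the sawtooth function, Beck \cite[p.~247]{BeckBook} announced a CLT under a Lindeberg condition on the partial quotients.

In the opposite direction, Dolgopyat and Sarig \cite{DS2} showed that there is no temporal DLT for almost every $(\alpha,x)$; see also Fr\"uhwirth and Hauke \cite{FH}. The obstruction found in \cite{DS2} is a uniform limit law along a subsequence, caused by a very large partial quotient.

The closest result to ours is the recent local limit theorem of Dolgopyat and Sarig \cite{DS4}, for badly approximable $\alpha$ and $\beta=1/2$. Its proof uses the infinite staircase surface and their theory of inhomogeneous Markov chains \cite{DS3}.

\subsection{Main results and comments}\label{s:main}

Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$, with $q_0=1$. Put
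\[
\ell_k:=a_{k+1}\{q_k\beta\}\bigl(1-\{q_k\beta\}\bigr),\qquad V_n:=\sum_{0\le k<n}\ell_k^2 .
\]
Thus $\ell_k\le a_{k+1}\|q_k\beta\|\le2\ell_k$. Our centering and normalizing constants are
\[
A_n(x):=\frac1{q_n}\sum_{0\le i<q_n}S_i(x),\qquad \sigma_n:=\|A_n\|_{L^2(\T)}.
\]
If $\beta\in\Z\alpha+\Z$, the sums $S_i(x)$ are bounded. The first theorem covers all other parameters. Let $U,U_0,U_1,\dots$ be uniform on $[-\frac12,\frac12]$, independent of each other and of $\cN$.

\begin{thm}\label{thm:local}
Let $\alpha$ be irrational and $\beta\notin\Z\alpha+\Z$. Then $\sigma_n^2\asymp V_n\to\infty$. There are numbers $\tau_n=\tau_n(\alpha,\beta)\ge0$ such that
\[
Y_n:=\tau_n\cN+\sum_{k<n}\ell_kU_k
\]
has variance asymptotic to $\sigma_n^2$, and its density $P_n$ has the following property. For every $G\in C_c(H)$,
\[
\frac1{q_n}\sum_{0\le i<q_n}G\bigl(g_i(x)-z\bigr)=P_n\bigl(v-A_n(x)\bigr)\int_HG\,d\mu+o\Bigl(\frac1{\sigma_n}\Bigr)
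\]
as $n\to\infty$, uniformly in $x\in\T$ and $z=(y,v)\in H$.
\end{thm}

The numbers $\tau_n$ are given by \eqref{eq:tau}. If $1,\alpha,\beta$ are rationally independent, the theorem says that for every arc $I$ and every bounded interval $J$
\[
\frac1{q_n}\#\{0\le i<q_n:\ x+i\alpha\in I,\ S_i(x)\in v+J\}=|I|\,|J|\,P_n\bigl(v-A_n(x)\bigr)+o(1/\sigma_n).
\]
By the uniformity in $x$, the theorem applies to every orbit segment of length $q_n$. In general the shape of $P_n$ keeps changing with $n$. The second theorem decides when there is a limit along all times. Let $\varphi(u)=e^{-u^2/2}/\sqrt{2\pi}$.

\begin{thm}\label{thm:class}
Let $\alpha$ be irrational and $0<\beta<1$. Define $n=n(N)$ by $q_{n-1}<N\le q_n$. The following are equivalent.
\begin{enumerate}
\item[(a)] $V_k\to\infty$ and $\ell_k^2/V_k\to0$ as $k\to\infty$.
\item[(b)] A temporal DLT holds along the orbit of at least one point.
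\item[(c)] $\sigma_n\to\infty$, and the temporal CLT holds along the orbit of every $x$, with $\mathsf A_N=A_n(x)$ and $\mathsf B_N=\sigma_n$.
\item[(d)] $\sigma_n\to\infty$, and for every $G\in C_c(H)$, uniformly in $x\in\T$ and $z=(y,v)\in H$,
\begin{equation}\label{eq:LLT}
\frac{\sigma_n}{N}\sum_{0\le i<N}G\bigl(g_i(x)-z\bigr)=\varphi\Bigl(\frac{v-A_n(x)}{\sigma_n}\Bigr)\int_HG\,d\mu+o(1)\qquad(N\to\infty).
\end{equation}
\end{enumerate}
\end{thm}

So a temporal DLT holds either along all orbits or along none, its limit is always Gaussian, and it always comes with a local theorem. Gaussianity is a feature of a single interval: Proposition \ref{prop:example} gives a step function with three jumps and a non-Gaussian temporal DLT.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] If $\alpha$ is badly approximable, then (a)--(d) hold exactly when $\beta\notin\Z\alpha+\Z$. If moreover $\beta$ is badly approximable with respect to $\alpha$, then $\sigma_{n(N)}^2\asymp_{\alpha,\beta}\log N$.
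\item[(ii)] For every irrational $\alpha$, Liouville numbers included, (a)--(d) hold for uncountably many $\beta$.
\item[(iii)] If (a) holds, $G\in C_c(H)$ and $x$ is uniform in $\T$, then $\sigma_nN^{-1}\sum_{i<N}G(g_i(x))$ converges in law to $\varphi(\cN)\int G\,d\mu$.
\end{enumerate}
\end{cor}

Part (i) contains the theorem of \cite{BU} and answers the question asked there. Part (iii) extends the law for visits to zero in \cite{ADDS}. We do not obtain rates of convergence. In the range $|v-A_n(x)|/\sigma_n\to\infty$, our theorems give only an upper bound for the number of visits.

\subsection{Tools of the proof and outline of the paper}\label{s:outline}

In Section \ref{s:ren} we show that, up to a bounded error, the temporal distribution splits as a convolution at any level of the continued fraction renormalization. Level $k$ alone contributes a uniform law of length $\ell_k$. This determines the distribution at the scale $\sigma_n$.

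Bounded errors are too large for a local theorem. In Section \ref{s:twist} we therefore estimate the sums of characters of $H$ along Rokhlin towers. Each level contracts these sums by an explicit factor, and no positivity of incidence matrices is needed.

Section \ref{s:proofs} combines the two. When no level dominates the variance, Fourier inversion gives the local theorem. When one level dominates, our Fourier bounds are only strong enough in $L^2$. They give approximate translation invariance on average, and the arithmetic progressions produced by the dominant level turn this into a pointwise statement.

\section{renormalization}\label{s:ren}

In this section we find the temporal distribution at the scale $\sigma_n$. Throughout the paper, $C$, $c$ and implied constants are positive and absolute unless stated otherwise. We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. Intervals of times or of indices are intervals of integers.

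\subsection{Preliminaries on continued fractions}

Put $\delta_k=q_k\alpha-p_k$ and $\eta_k=|\delta_k|=(-1)^k\delta_k$. We use the classical facts
\[
\frac1{2q_{k+1}}<\eta_k<\frac1{q_{k+1}},\qquad a_{k+1}<\frac1{q_k\eta_k}<a_{k+1}+2,\qquad q_{k+2}\ge2q_k,\qquad|q_{k+1}\delta_k-q_k\delta_{k+1}|=1,
\]
and
\begin{equation}\label{eq:best}
\|d\alpha\|\ge\eta_k\qquad\text{for }0<d<q_{k+1}.
\end{equation}
Consequently, an arc of length $L$ contains at most $1+2Lq_k$ of any $q_k$ consecutive points of an orbit. Since $i\alpha=ip_k/q_k+i\delta_k/q_k$, a half-open arc of length $2/q_k$ contains at least one of them.

The Denjoy--Koksma inequality states that a Birkhoff sum of length $q_k$ of a mean zero function is bounded by the variation of the function. In particular $|S_{q_k}|\le2$. Finally, with $\psi(y)=\{y\}-\frac12$ and $f_0=0$, we have
\begin{equation}\label{eq:saw}
f(y)=\psi(y-\beta)-\psi(y),\qquad\sum_{0\le i<q}f(y+i/q)=f_{\{q\beta\}}(qy).
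\end{equation}
The second identity follows from the first, since $\sum_{i<q}\psi(y+i/q)=\psi(qy)$.

\subsection{Approximate transfer functions}

Put $h_k=-A_k$ and $h_{j,n}=h_n-h_j$. These functions have mean zero, and $h_0=0$. From $S_i(y+\alpha)=S_{i+1}(y)-f(y)$ we get
\begin{equation}\label{eq:cohom}
h_k(y+\alpha)-h_k(y)=f(y)-S_{q_k}(y)/q_k .
\end{equation}
Summing along the orbit, and counting the jumps of $S_i$ for $i<q_k$, we obtain respectively
\begin{align}
|S_i(y)-h_k(y+i\alpha)+h_k(y)|&\le2i/q_k\qquad(i\ge0),\label{eq:time}\\
|h_k(y)-h_k(y')|&\le2+4q_k\|y-y'\|.\label{eq:space}
\end{align}

We regard functions on $\T$ as random variables for Lebesgue measure. We say that $X$ is \emph{within} $r$ of $X'$ if the two can be coupled so that $|X-X'|\le r$, and we write $X\approx X'$ if this holds with an absolute constant $r$. The sum of independent copies of $X$ and $X'$ is denoted by $X\oplus X'$.

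\begin{lem}\label{lem:split}
\textup{(i)} If $y$ is fixed and $i$ is uniform in $[0,q_k)$, then $S_i(y)-A_k(y)\approx h_k(y+i\alpha)\approx h_k$.

\textup{(ii)} If $j\le k\le n$, then $h_{j,n}\approx h_{j,k}\oplus h_{k,n}$.
\end{lem}

\begin{proof}
Let $v$ be uniform in the real interval $[0,1)$ and independent of $i$. For each $y$, the point $y'=y+(ip_k+v)/q_k$ is uniform in $\T$, and $\|y+i\alpha-y'\|\le2/q_k$. So (i) follows from \eqref{eq:time} and \eqref{eq:space}.

Now let $y$ be uniform and independent of $(i,v)$. Then $y+i\alpha$ is uniform, and $y'$ is independent of $y$. By \eqref{eq:space}, $h_{j,k}(y+i\alpha)=h_{j,k}(y')+O(1)$. By \eqref{eq:time} at the levels $k$ and $n$, $h_{k,n}(y+i\alpha)=h_{k,n}(y)+O(1)$. Adding the two gives (ii).
\end{proof}

Next we identify the contribution of one level. The comparison of $S_q(y)$ with $f_{\{q\beta\}}(qy)$ behind the proof is also used in \cite{CIL}.

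\begin{lem}\label{lem:one}
We have $h_{k,k+1}\approx\ell_kU$ and $\sup|h_{k,k+1}|\le\ell_k+C$.
\end{lem}

\begin{proof}
Write $q=q_k$, $p=p_k$, $\delta=\delta_k$ and $\theta=\{q\beta\}$. Let $T$ be the mean zero primitive of $f_\theta$ on $\T$. It rises linearly by $\theta(1-\theta)$ and then falls linearly by the same amount. Hence $w(y):=T(qy)/(q\delta)$ is uniformly distributed on a centered interval of length $\ell_k+O(1)$. It suffices to prove that
\begin{equation}\label{eq:tent}
h_{k,k+1}(y)=w(y)+O(1).
\end{equation}

For $0\le b\le a_{k+1}$ we have
\[
S_{bq}(y)=\sum_{0\le i<q}\ \sum_{0\le s<b}f\bigl(y+ip/q+(s+i/q)\delta\bigr).
\]
The inner sum is a Riemann sum for $\int_0^bf(y+ip/q+v\delta)\,dv$. Its error is at most the variation of $f$ on the arc traversed. These $q$ arcs are disjoint, because $b\eta_k<1/q$. By \eqref{eq:saw},
\[
S_{bq}(y)=\int_0^bf_\theta(qy+qv\delta)\,dv+O(1)=w(y+b\delta)-w(y)+O(1).
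\]

Let $D=h_{k,k+1}-w$. Applying \eqref{eq:time} to $h_{k+1}$ and \eqref{eq:space} to $h_k$, we get $D(y+bq\alpha)=D(y)+O(1)$. For $0\le i<q$ we also have $D(y+i\alpha)=D(y)+O(1)$, by \eqref{eq:time} and because $|w(y+i\alpha)-w(y)|\le i/q$. So $D$ has bounded oscillation on the set $\{i\alpha:0\le i<q_{k+1}\}$, which is $2/q_{k+1}$-dense. It also has bounded oscillation on arcs of length $2/q_{k+1}$, by \eqref{eq:space} and because $|w'|\le2q_{k+1}$. Since $D$ has mean zero, \eqref{eq:tent} follows.
\end{proof}

The two lemmas give
\begin{equation}\label{eq:three}
h_{j,n}\approx h_{j,k}\oplus\ell_kU\oplus h_{k+1,n}\qquad(j\le k<n).
\end{equation}

\subsection{Growth of the variance}

We cannot apply \eqref{eq:three} at every level, since the errors would add up to $O(n)$. The next lemma shows that a long run of small levels contributes only a bounded amount. Its arithmetic part is a finite form of a lemma of Kraaikamp and Liardet \cite{KL}.

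\begin{lem}\label{lem:run}
Suppose that $n\ge j+2$ and $\ell_k\le1/10$ for $j\le k<n$. Then there is an integer $L$ with $|L|\le q_j$ and $\|\beta-L\alpha\|\le1/q_n$. Moreover $\sup|h_{j,n}|\le C$.
\end{lem}

\begin{proof}
Write $q_k\beta=r_k+\theta_k$ with $r_k\in\Z$ and $|\theta_k|=\|q_k\beta\|$. Then $a_{k+1}|\theta_k|\le1/5$ for $j\le k<n$. For $j<k<n-1$, the integer $r_{k+1}-a_{k+1}r_k-r_{k-1}$ has modulus at most $3/5$, so it vanishes. Choose integers $L,M$ with $r_k=Lp_k+Mq_k$ for $k=j,j+1$. By the recurrence, this holds for all $j\le k<n$. Thus $\theta_k=q_k\gamma+L\delta_k$, where $\gamma=\beta-L\alpha-M$. Solving for $L$ and $\gamma$ gives
\[
|L|=|q_{j+1}\theta_j-q_j\theta_{j+1}|\le q_j,\qquad|\gamma|=|\delta_{n-2}\theta_{n-1}-\delta_{n-1}\theta_{n-2}|\le1/q_n .
\]

We can write $\psi(y-L\alpha)-\psi(y)=g(y+\alpha)-g(y)$, where $\pm g$ is a sum of $|L|$ translates of $\psi$. By \eqref{eq:saw}, $f$ differs from this function by plus or minus the centered indicator of an arc of length $|\gamma|$. Hence $S_i(y)=g(y+i\alpha)-g(y)+O(1)$ for $0\le i\le q_n$. The variation of $g$ is at most $2q_j$. Averaging over $i<q_k$ and using the Denjoy--Koksma inequality, we get $h_k=g+O(1)$ for $k=j$ and for $k=n$.
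\end{proof}

If $\beta\equiv L\alpha\pmod1$, then $\ell_k\le|L|/q_k$, so $V_n$ is bounded. Otherwise, letting $n\to\infty$ in the lemma shows that
\begin{equation}\label{eq:io}
\ell_k>1/10\quad\text{for infinitely many }k\qquad(\beta\notin\Z\alpha+\Z).
\end{equation}
Put $V_{j,n}=V_n-V_j$.

\begin{prop}\label{prop:var}
For $j\le n$,
\[
\tfrac1{12}V_{j,n}-CV_{j,n}^{1/2}\le\|h_{j,n}\|_2^2\le\|h_{j,n}\|_3^2\le C(1+V_{j,n}).
\]
\end{prop}

\begin{proof}
\emph{Upper bound.} For a centered variable $X$, let $\|X\|_*$ be the least $s\ge0$ such that $\E\exp(\lambda X)\le\exp(\lambda^2s^2/2)$ for all real $\lambda$. This is a norm, and it satisfies $c\|X\|_3\le\|X\|_*\le\|X\|_\infty$ and $\|X\oplus X'\|_*^2\le\|X\|_*^2+\|X'\|_*^2$; see \cite[Chapter 1]{BK}. We claim that
\[
V_{j,n}\le2^d/100\quad\Longrightarrow\quad\|h_{j,n}\|_*\le V_{j,n}^{1/2}+R_d,
\]
where $R_0=C$ and $R_{d+1}=\sqrt2R_d+C$. Since $R_d=O(2^{d/2})$, this gives the upper bound.

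For $d=0$ use Lemmas \ref{lem:one} and \ref{lem:run}. For the inductive step, choose $k\in[j,n)$ such that $V_{j,k}$ and $V_{k+1,n}$ are both at most $V_{j,n}/2$. By \eqref{eq:three} and the triangle inequality in $\R^3$,
\[
\|h_{j,n}\|_*\le\Bigl((V_{j,k}^{1/2}+R_d)^2+\ell_k^2+(V_{k+1,n}^{1/2}+R_d)^2\Bigr)^{1/2}+C\le V_{j,n}^{1/2}+\sqrt2R_d+C.
\]

\emph{Lower bound.} We keep only the resonant frequencies in Parseval's identity; compare \cite{CL,Borda}. By \eqref{eq:cohom}, for $m\neq0$,
\[
|\widehat h_{j,n}(m)|=\frac{|\sin\pi m\beta|}{2\pi|m\sin\pi m\alpha|}\,|D_j(m)-D_n(m)|,\qquad D_k(m):=\frac1{q_k}\sum_{i<q_k}e(im\alpha).
\]
Take $m=\pm sq_k$ with $j\le k<n$ and $1\le s<1/(2\eta_k)$. These frequencies are distinct, because $sp_k$ is the integer nearest to $sq_k\alpha$, so that $m$ determines $p_k/q_k$. The first factor above is at least $a_{k+1}|\sin\pi sq_k\beta|/(2\pi^2s^2)$. Also
\[
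|D_n(m)|=\frac{|\sin\pi m\delta_n|}{q_n\sin\pi s\eta_k}\le\frac{2q_k}{q_n},\qquad\operatorname{Re}D_j(m)\ge1-2\pi^2(sq_j\eta_k)^2.
\]
Hence $|D_j(m)-D_n(m)|^2\ge1-4q_k/q_n-4\pi^2\min\{1,(sq_j\eta_k)^2\}$. The right side is negative for $s\ge1/(2\eta_k)$, so we may sum the resulting bound over all $s\ge1$. We use the identity
\[
\sum_{s\ge1}\frac{\sin^2\pi s\theta}{s^4}=\frac{\pi^4}6\theta^2(1-\theta)^2\qquad(0\le\theta\le1)
\]
for the main term, and $a_{k+1}|\sin\pi sq_k\beta|\le2\pi s\ell_k$ for the errors. This gives
\[
\|h_{j,n}\|_2^2\ge\sum_{j\le k<n}\Bigl(\frac{\ell_k^2}{12}-C\ell_k^2\Bigl(q_j\eta_k+\frac{q_k}{q_n}\Bigr)\Bigr).
\]
Finally $\ell_k(q_j\eta_k+q_k/q_n)\le q_j/q_k+q_{k+1}/q_n$, which has bounded sum over $k$, and $\ell_k\le V_{j,n}^{1/2}$.
\end{proof}

\subsection{The global distribution}

From here until the end of Section \ref{s:prooflocal} we assume that $\beta\notin\Z\alpha+\Z$. By \eqref{eq:io} and Proposition \ref{prop:var}, $\sigma_n^2\asymp V_n\to\infty$.

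The largest level may be much bigger than all the others together, and we need to describe the others at their own scale. Let $k_n$ be the first index which maximizes $\ell_k$ over $k<n$. Set
\begin{equation}\label{eq:tau}
X_n=h_{0,k_n}\oplus h_{k_n+1,n},\qquad V_n^*=V_n-\ell_{k_n}^2,\qquad\tau_n^2=\max\bigl\{0,\Var X_n-\tfrac1{12}V_n^*\bigr\},
\end{equation}
and $Y_n^*=Y_n-\ell_{k_n}U_{k_n}$. By \eqref{eq:io}, $V_n^*\to\infty$.

Convolutions of log-concave densities are log-concave, and a log-concave density on $\R$ with variance $s^2$ is bounded by $1/s$ \cite[Section 5]{LV}. So, for large $n$, the densities of $Y_n^*$ and $Y_n$ are bounded by $C/\sqrt{V_n^*}$ and $C/\sqrt{V_n}$ respectively. They are continuous, being convolutions of at least two bounded densities. Let $d_K$ denote the uniform distance between distribution functions.

\begin{prop}\label{prop:global}
As $n\to\infty$, we have $d_K(X_n,Y_n^*)\to0$, $d_K(h_n,Y_n)\to0$ and $\Var Y_n\sim\sigma_n^2$.
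\end{prop}

\begin{proof}
Write $V=V_n^*$. By Proposition \ref{prop:var}, $\Var X_n=O(V)$ and $\Var Y_n^*=\Var X_n+o(V)$.

Fix $0<\eps<1$. Call an index $k\in[0,n)\setminus\{k_n\}$ \emph{large} if $\ell_k^2>\eps V$, and let $Z$ be the sum of $\ell_kU_k$ over the large indices. Divide the other indices of $[0,n)\setminus\{k_n\}$ greedily into at most $C/\eps$ intervals $[j,j')$ with $V_{j,j'}\le\eps V$. Let $X'$ be the sum of independent copies of the corresponding functions $h_{j,j'}$. By Lemmas \ref{lem:split} and \ref{lem:one}, $X_n$ is within $C/\eps$ of $X'\oplus Z$. Writing $Y_n^*=Y'\oplus Z$, we get $\Var X'-\Var Y'=o(V)$.

By Proposition \ref{prop:var}, the third absolute moments of the summands of $X'$ add up to at most $C\eps^{-1}(1+\eps V)^{3/2}$. For the non-Gaussian summands of $Y'$ they add up to at most $\eps^{1/2}V^{3/2}$. Replace these summands, one at a time, by Gaussian variables of the same variance. Taylor's formula gives
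\[
\limsup_{n\to\infty}\bigl|\E e(tX_n/\sqrt V)-\E e(tY_n^*/\sqrt V)\bigr|\le C|t|^3\eps^{1/2}.
\]
Since $\eps$ is arbitrary, the tight sequences $X_n/\sqrt V$ and $Y_n^*/\sqrt V$ have the same limit along any subsequence on which one of them converges. These limits have bounded densities, so $d_K(X_n,Y_n^*)\to0$.

The other two assertions follow from $h_n\approx X_n\oplus\ell_{k_n}U$ and $\sup P_n\to0$.
\end{proof}

\section{twisted birkhoff sums}\label{s:twist}

We now estimate the Fourier transform of the temporal distribution on $H$. The quantities $\xi_k$ below play a role similar to that of the structure constants of a Markov chain in \cite{DS3}, but they also detect the strong cancellation caused by a large partial quotient.

\subsection{Characters and blocks}

The characters of $H$ are the restrictions of $\chi_{m,t}(y,u)=e(my+tu)$, where $(m,t)\in\Z\times\R$. Such a restriction is trivial exactly when $t\in\Z$ and $m\alpha-t\beta\in\Z$. So $\widehat H$ is the quotient of $\Z\times\R$ by a discrete subgroup. Since $\{0\}\times\Z$ has covolume one in $H$, the dual Haar measure $d\chi$ is locally $dt$. The arc $\mathcal O=\{\chi_{0,t}:|t|<1/4\}$ is an open neighborhood of the trivial character $1$. Every compact subset of $\widehat H$ is covered by finitely many arcs $\{\chi_{m,t}:t_0\le t\le t_0+1\}$.

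Extend $g_i$ to all $i\in\Z$ by the identity $g_{i+i'}(x)=g_i(x)+g_{i'}(x+i\alpha)$. For a finite interval $E\subset\Z$, let $\nu_E=\nu_{E,x}$ be the law of $g_i(x)$ when $i$ is uniform in $E$. We write $\widehat\nu_E(\chi)=\int\chi\,d\nu_E$ and $\widehat G(\chi)=\int\chi G\,d\mu$.

\begin{defn}
Given $x$, an integer $i$ is a \emph{$k$-cut} if $\{x+i\alpha\}<2/q_k$. A \emph{$k$-block} is an interval $[i,i')$ between two consecutive $k$-cuts. We let $\rho_k(\chi)$ be the supremum of $|\widehat\nu_{B,x}(\chi)|$ over all $x$ and all $k$-blocks $B$ of $x$.
\end{defn}

Thus a block is one passage through a Rokhlin tower over the arc $[0,2/q_k)$. A $k$-block has length at most $q_k$. For $k\ge5$ its length is at least $q_{k-4}$, by \eqref{eq:best} and $2/q_k<\eta_{k-5}$. If $E$ is a union of $k$-blocks, then $|\widehat\nu_E|\le\rho_k$. In particular $\rho_{k+1}\le\rho_k\le1$. Only finitely many sequences of values of $f$ occur along $k$-blocks, so $\rho_k$ is continuous.

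\subsection{Contraction at one level}

All values of $S_{q_k}$ lie in the set $\mathcal U_k=(\Z-q_k\beta)\cap[-2,2]$. This set has at most five elements, each of modulus at least $\|q_k\beta\|$. Put
\[
\xi_k(\chi_{m,t})=a_{k+1}\min_{u\in\mathcal U_k}\|mq_k\alpha+tu\|.
\]

\begin{prop}\label{prop:contract}
\textup{(i)} If $j\le k$ and the interval $E$ is a union of $j$-blocks with $|E|\ge q_{k+1}/2$, then $|\widehat\nu_E|\le\rho_j\min\{1,C/\xi_k\}$.

\textup{(ii)} For $k\ge14$ we have $\rho_{k+7}\le\rho_{k-14}\,(1+c\,\xi_k^2)^{-1/2}$.
\end{prop}

\begin{proof}
Fix $x$ and $\chi=\chi_{m,t}$. Write $F(i)=\chi(g_i(x))$, $q=q_k$, $Q=q_{k+1}$ and $a=a_{k+1}$. Call $i$ \emph{bad} if $f(x+i\alpha)\ne f(x+(i+q)\alpha)$, or if exactly one of $i$ and $i+q$ is a $j$-cut. For bad $i$, the point $x+i\alpha$ lies in one of three half-open arcs of length $\eta_k$, adjacent to $0$, $\beta$ and $2/q_j$. By \eqref{eq:best}, any $Q$ consecutive integers contain at most three bad ones.

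On an interval $J$ without bad integers, $S_q(x+i\alpha)$ is a constant $u\in\mathcal U_k$. Hence
\begin{equation}\label{eq:period}
F(i+q)=e(\omega)F(i)\quad(i\in J),\qquad\text{where }\omega=mq\alpha+tu,\quad a\|\omega\|\ge\xi_k .
\end{equation}

(i) Remove from $E$ each $j$-block $[i,i')$ for which $[i,i']$ contains a bad integer. There are $O(|E|/Q)$ such blocks, and the sum of $F$ over each has modulus at most $\rho_jq$. What remains consists of $O(|E|/Q)$ intervals $J=[i,i')$ without bad integers, for which $i$, $i'$, $i+q$ and $i'+q$ are all $j$-cuts. By \eqref{eq:period},
\[
(e(\omega)-1)\sum_JF=\sum_{[i',i'+q)}F-\sum_{[i,i+q)}F .
\]
Both intervals on the right are unions of $j$-blocks, so $|\sum_JF|\le\rho_jq/(2\|\omega\|)\le\rho_jQ/\xi_k$. Since $\xi_k\le a$, the same bound holds for the removed blocks. Adding up proves (i).

(ii) Let $j=k-14$, so that $q\ge128q_j$. Let $E$ be a $(k+7)$-block. Then $|E|\ge q_{k+3}\ge2Q$, so $E$ contains at least $|E|/(4Q)$ disjoint intervals $W$ of length $2Q$.

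The first half of each $W$ contains an interval $J$ without bad integers with $|J|\ge(Q-3)/4\ge Q/5$. Let $i$ and $i'$ be the first and the last $j$-cut among the first $\lfloor q/10\rfloor$ elements of $J$. Then $J_0=[i,i')$ has length at least $\lfloor q/10\rfloor-2q_j\ge q/20$. Put $b=2+\lfloor a/10\rfloor$. For $0\le s\le b-2$ we have $[i,i']+sq\subset J$. Therefore the intervals $J_0+sq$, $0\le s<b$, are disjoint unions of $j$-blocks contained in $W$. Their total length is $b|J_0|\ge Q/200$.

By \eqref{eq:period}, the sum of $F$ over these intervals has modulus
\[
\Bigl|\sum_{s<b}e(s\omega)\Bigr|\,\Bigl|\sum_{J_0}F\Bigr|\le\rho_j\,b|J_0|\,\bigl(1-c\min\{1,b^2\|\omega\|^2\}\bigr).
\]
Here we used the elementary bound for a geometric sum with $b\ge2$ terms. Note that $b\|\omega\|\ge\xi_k/10$. The part of $E$ outside all the selected intervals is a union of $j$-blocks. It follows that $|\widehat\nu_E|\le\rho_j(1-c\min\{1,\xi_k^2\})$. We use this bound when $\xi_k\le2C$ and part (i) when $\xi_k>2C$. After decreasing $c$, we obtain (ii).
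\end{proof}

\subsection{Aperiodicity}

The next statement is closely related to Oren's ergodicity theorem \cite{Oren}. The argument in the third case goes back to Veech \cite{Veech}.

\begin{lem}\label{lem:aper}
We have $\rho_k\to0$ uniformly on compact subsets of $\widehat H\setminus\{1\}$.
\end{lem}

\begin{proof}
By Dini's theorem it is enough to treat one character $\chi=\chi_{m,t}\ne1$.

\emph{Case 1: $t\in\Z$.} Then $\chi(g_i(x))=e(i(m\alpha-t\beta))$ with $m\alpha-t\beta\notin\Z$. The sums over blocks are bounded, while the lengths of the blocks tend to infinity.

\emph{Case 2: $t\notin\Z$ and $\|q_k\beta\|\to0$.} With $\theta_k$ as in Lemma \ref{lem:run}, the elements of $\mathcal U_k$ have the form $u=d-\theta_k$ with $d\in\Z$ and $|d|\le2$. If $td\notin\Z$, then $\|mq_k\alpha+tu\|\to\|td\|>0$. If $td\in\Z$, then for large $k$
\[
a_{k+1}\|mq_k\alpha+tu\|=a_{k+1}|m\delta_k-t\theta_k|\ge|t|\ell_k-|m|/q_k .
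\]
By \eqref{eq:io}, $\xi_k(\chi)$ does not tend to zero. Proposition \ref{prop:contract}(ii) then gives $\rho_k(\chi)\to0$.

\emph{Case 3: $t\notin\Z$ and $\|q_k\beta\|\ge2\eps>0$ for infinitely many $k$.} We first show that the unitary operator $\phi\mapsto\chi(g_1(\cdot))\,\phi(\cdot+\alpha)$ on $L^2(\T)$ has no invariant vector $\phi\ne0$. If it had one, we could assume $|\phi|=1$, by ergodicity of the rotation.

For $k$ as above put $s=\eps/q_k$, $M=\lfloor\eps q_k\rfloor$ and $I=[\beta-s,\beta)$. The arcs $I+l\alpha$ with $|l|<M$ are disjoint by \eqref{eq:best}. None of them meets $[-s,0)$, for otherwise $\|q_k\beta\|\le q_ks+M\eta_k<2\eps$. Hence $S_M(y+s)-S_M(y)=-1$ on the set $\bigcup_{0\le l<M}(I-l\alpha)$, whose measure tends to $\eps^2$. On this set the function $D(y)=\phi(y+s)/\phi(y)$ satisfies $D(y+M\alpha)=e(t)D(y)$. But $D\to1$ in measure as $k\to\infty$. So $e(t)=1$, a contradiction.

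By the mean ergodic theorem, the step functions $\Phi_L(y)=|L^{-1}\sum_{l<L}\chi(g_l(y))|$ satisfy $\int\Phi_L\to0$ as $L\to\infty$. For any block $B$,
\[
|\widehat\nu_B(\chi)|\le\frac1{|B|}\sum_{i\in B}\Phi_L(x+i\alpha)+\frac{2L}{|B|}.
\]
Orbits of the rotation equidistribute uniformly in $x$. Hence $\lim_k\rho_k(\chi)\le\int\Phi_L$ for every $L$.
\end{proof}

\subsection{Integral estimates}

Suppose that $\ell_k>0$ and $\lambda>0$. For each $u\in\mathcal U_k$ we substitute $\omega=mq_k\alpha+tu$, which runs over an interval of length at most $2$ when $t$ runs over a unit interval. This gives
\begin{equation}\label{eq:int}
\int_{t_0}^{t_0+1}\frac{dt}{1+\lambda^2\xi_k(\chi_{m,t})^2}\le\sum_{u\in\mathcal U_k}\frac2{|u|}\int_\R\frac{d\omega}{1+\lambda^2a_{k+1}^2\omega^2}\le\frac C{\lambda\ell_k}.
\end{equation}
To combine many levels we use convexity, as in Esseen's proof of the Kolmogorov--Rogozin inequality \cite{Esseen}. If $y_k\ge0$, $0<w_k\le1/2$ and $\sum w_k=1$, then the inequality of weighted means and Bernoulli's inequality give
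\begin{equation}\label{eq:amgm}
\prod_k(1+y_k)^{-1/2}\le\sum_kw_k(1+y_k)^{-1/(2w_k)}\le\sum_k\frac{w_k}{1+y_k/(2w_k)} .
\end{equation}

\begin{cor}\label{cor:L1}
Let $j\to\infty$ along a sequence on which $\max_{k<j}\ell_k=o(\sigma_j)$. Then for large $j$,
\[
\rho_j(\chi_{0,t})\le(1+ct^2\sigma_j^2)^{-1}\qquad(|t|\le1/4).
\]
Moreover $\int_K\rho_j\,d\chi=o(1/\sigma_j)$ for every compact set $K\subset\widehat H\setminus\{1\}$.
\end{cor}

\begin{proof}
Fix $j_0$. Divide the indices $k\in[j_0+14,j-7]$ with $\ell_k>0$ into residue classes modulo $21$. For large $j$, one class $\mathcal K$ has $V':=\sum_{k\in\mathcal K}\ell_k^2\ge V_j/22$, and then $w_k:=\ell_k^2/V'\le1/2$. By Proposition \ref{prop:contract}(ii) and \eqref{eq:amgm},
\[
\rho_j\le\rho_{j_0}\sum_{k\in\mathcal K}\frac{w_k}{1+cV'\xi_k^2/(2\ell_k^2)}.
\]
For $|t|\le1/4$ we have $\xi_k(\chi_{0,t})\ge|t|\ell_k$, which gives the first claim. By \eqref{eq:int}, $\sigma_j\int_K\rho_j\,d\chi\le C_K\sup_K\rho_{j_0}$ for large $j$. Now let $j_0\to\infty$ and apply Lemma \ref{lem:aper}.
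\end{proof}

\section{proof of the temporal limit theorems}\label{s:proofs}

We first treat the case in which no level dominates. We then prove an invariance property that holds in all cases, and deduce the two theorems. Uniform statements are proved by taking arbitrary sequences of points $x$ and $z$ and passing to subsequences.

\subsection{The Gaussian regime}

\begin{prop}\label{prop:gauss}
Let $N\to\infty$ along a sequence on which $\max_{k<n}\ell_k=o(\sigma_n)$, where $n=n(N)$. Along this sequence, the following hold.
\begin{enumerate}
\item[(i)] $\sigma_nP_n(\sigma_nu)\to\varphi(u)$ uniformly in $u$, and $h_n/\sigma_n\to\cN$ in law.
\item[(ii)] For $i$ uniform in $[0,N)$, $(S_i(x)-A_n(x))/\sigma_n\to\cN$ in law, uniformly in $x$.
\item[(iii)] \eqref{eq:LLT} holds, uniformly in $x$ and $z$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lyapunov's theorem, $Y_n/\sigma_n\to\cN$ in law. Since $|\E e(sU)|\le(1+s^2)^{-1/2}$, inequality \eqref{eq:amgm} gives $|\E e(tY_n)|\le(1+t^2V_n/2)^{-1}$ for large $n$. Fourier inversion and dominated convergence give the first claim. The second follows from Proposition \ref{prop:global}.

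(ii) Choose $j=j(n)\to\infty$ such that $n-j\to\infty$ and $\sum_{j\le k<n}(1+\ell_k)=o(\sigma_n)$. By Lemma \ref{lem:one},
\begin{equation}\label{eq:j}
\sup|h_n-h_j|=o(\sigma_n),\qquad\sigma_j\sim\sigma_n,\qquad q_j=o(N).
\end{equation}
By \eqref{eq:time}, $S_i(x)-A_n(x)=h_j(x+i\alpha)+o(\sigma_n)$ for $0\le i<N$. Cut $[0,N)$ into intervals of length $q_j$ and a remainder of length $o(N)$. Then (ii) follows from (i) and Lemma \ref{lem:split}(i).

(iii) Choose intervals $E^-\subset[0,N)\subset E^+$ which are unions of $j$-blocks, with $|E^\pm|\sim N$. We may assume $G\ge0$ in \eqref{eq:LLT}, so it suffices to prove it with either of these intervals, say $E$, in place of $[0,N)$. Statement (ii) also holds for $E$, and $|\widehat\nu_E|\le\rho_j$. Passing to a subsequence, assume that $\varphi((v-A_n(x))/\sigma_n)\to\kappa$. Let $\lambda$ be the translate of $\sigma_n\nu_E$ by $-z$. We must show that $\lambda\to\kappa\mu$ vaguely.

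If $G\in L^1(H)$ is continuous and $\widehat G$ has compact support, then
\[
\int G\,d\lambda=\sigma_n\int_{\widehat H}\widehat G(\chi)\chi(z)\overline{\widehat\nu_E(\chi)}\,d\chi .
\]
By Corollary \ref{cor:L1}, the contribution of $\widehat H\setminus\mathcal O$ tends to zero. On $\mathcal O$ put $t=s/\sigma_n$. The corollary bounds the integrand by $\|G\|_1(1+cs^2)^{-1}$, so by (ii)
\[
\int G\,d\lambda=\int G\,d\mu\int_\R e\Bigl(s\,\frac{v-A_n(x)}{\sigma_n}\Bigr)\exp(-2\pi^2s^2)\,ds+o(1)\longrightarrow\kappa\int G\,d\mu .
\]

We pass to compactly supported functions as in \cite[Chapter 10]{Breiman}. Let $G_0>0$ be a function of the second coordinate which is the sum of two suitable translates of a Fej\'er kernel with spectrum in $(-1/4,1/4)$. The last display applies to $\chi G_0$ for every character $\chi$. By L\'evy's continuity theorem, $G_0\lambda\to\kappa G_0\mu$ weakly. Integrating $G/G_0$, for $G\in C_c(H)$, completes the proof.
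\end{proof}

\subsection{Asymptotic translation invariance}

For a bounded Lipschitz function $\Psi$ on $H$, let $\|\Psi\|_{BL}$ be the sum of its supremum norm and its Lipschitz constant. Write $\nu_{n,x}=\nu_{[0,q_n),x}$.

\begin{prop}\label{prop:inv}
For each $w\in H$ there is a sequence $\eps_n\to0$ such that, for all $x$ and $\Psi$,
\[
\Bigl|\int\bigl(\Psi(\cdot+w)-\Psi\bigr)\,d\nu_{n,x}\Bigr|\le\eps_n\|\Psi\|_{BL}.
\]
\end{prop}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:L1}
\sup_x\|G*\nu_{n,x}\|_{L^1(H)}\to0\qquad\text{for every }G\in L^1(H)\text{ with }\int G\,d\mu=0 .
\end{equation}
Indeed, take $G=G_1(\cdot-w)-G_1$, where $G_1$ is a probability density supported within distance $\eps$ of $0$. The integral in the statement is then at most $(2\eps+\|G*\nu_{n,x}\|_1)\|\Psi\|_{BL}$ in modulus.

The functions whose Fourier transform has compact support in $\widehat H\setminus\{1\}$ are dense among the functions in $L^1(H)$ with integral zero \cite[Section 2.6]{Rudin}. So we may assume that $\widehat G$ is supported in a compact set $K\not\ni1$. We claim that, along a subsequence of any given sequence of pairs $(n,x)$ with $n\to\infty$, there are intervals $E\subset[0,q_n)$ with
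\[
|E|\sim q_n,\qquad\int_K|\widehat\nu_E|^2\,d\chi=o(1/\sigma_n).
\]
We take for $E$ the union of the $j$-blocks contained in $[0,q_n)$, for a suitable $j$.

If $\ell_{k_n}=o(\sigma_n)$, choose $j$ as in \eqref{eq:j}. Then $|\widehat\nu_E|^2\le\rho_j$, and Corollary \ref{cor:L1} applies. Otherwise we may assume that $\ell_k/\sigma_n$ is bounded below, where $k=k_n$. Then $k\to\infty$, and we take $j=\lfloor k/2\rfloor$. Proposition \ref{prop:contract}(i) gives $|\widehat\nu_E|^2\le C\rho_j^2/(1+\xi_k^2)$. The claim now follows from \eqref{eq:int} and Lemma \ref{lem:aper}.

By Plancherel's theorem, $\|G*\nu_E\|_2^2=o(1/\sigma_n)$. For fixed $L$, the Cauchy--Schwarz inequality shows that the integral of $|G*\nu_E|$ over $\{(y,u)\in H:|u-A_n(x)|\le L\sigma_n\}$ tends to zero. By Lemma \ref{lem:split}(i) and Chebyshev's inequality, the integral over the complement is at most $C\|G\|_1L^{-2}+o(1)$. Since $\nu_E-\nu_{n,x}\to0$ in total variation, \eqref{eq:L1} follows.
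\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}\label{s:prooflocal}

The assertions about variances were proved in Section \ref{s:ren}. Take any sequence of triples $(n,x,z)$ with $n\to\infty$, and write $k=k_n$, $\ell=\ell_k$ and $q=q_k$. If $\ell=o(\sigma_n)$, the result follows from Proposition \ref{prop:gauss}(i) and (iii) with $N=q_n$. We may therefore assume that $\ell/\sigma_n$ is bounded below, so that $k\to\infty$.

Since $\ell P_n(u)=\Prob(|Y_n^*-u|\le\ell/2)$, we may also assume that $\ell P_n(v-A_n(x))\to\kappa\in[0,1]$. Let $\lambda$ be the translate of $\ell\,\nu_{n,x}$ by $-z$. We have to prove that $\lambda\to\kappa\mu$ vaguely.

\emph{Step 1: the mass of long strips.} Let $i$ be uniform in $[0,q_n)$. By Lemma \ref{lem:split}(i) and \eqref{eq:three}, $S_i(x)-A_n(x)\approx X_n\oplus\ell U$. The density of $X_n\oplus\ell U$ at $u$ is $\ell^{-1}\Prob(|X_n-u|\le\ell/2)$. We know that $d_K(X_n,Y_n^*)\to0$ and that the density of $Y_n^*$ tends to zero uniformly. So this density equals $\ell^{-1}(\kappa+o(1))$, uniformly for $u$ within any fixed distance of $v-A_n(x)$. Hence for every fixed $L>0$
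\begin{equation}\label{eq:strip}
\limsup\bigl|\lambda\{(y,u):|u|\le L\}-2L\kappa\bigr|\le C .
\end{equation}
In particular the measures $\lambda$ are relatively compact in the vague topology.

\emph{Step 2: invariance.} Let $G\in C_c(H)$ be Lipschitz, let $w\in H$, and put $\Delta=G(\cdot+w)-G$. We show that $\int\Delta\,d\lambda\to0$.

As in the proof of Proposition \ref{prop:contract}, $[0,q_n)$ is a union of $O(q_n/q_{k+1})$ intervals $J$ on each of which $S_q(x+i\alpha)$ is a constant $u\in\mathcal U_k$. Write $J=[i_0,i_0+bq+r)$ with $0\le r<q$, and put $\gamma=(q\alpha,u)\in H$. Then $g_{i+q}(x)=g_i(x)+\gamma$ for $i\in J$. Therefore
\[
\sum_{i_0\le i<i_0+bq}\Delta(g_i(x)-z)=q\int\bigl(\Psi(\cdot+w)-\Psi\bigr)\,d\nu_{k,x+i_0\alpha},\qquad\Psi=\sum_{0\le s<b}G\bigl(\cdot+s\gamma+g_{i_0}(x)-z\bigr).
\]
Since $\|q\beta\|\le|u|\le2$, at most $C_G/\|q\beta\|$ terms of $\Psi$ are nonzero at any given point. Thus $\|\Psi\|_{BL}\le C_G'/\|q\beta\|$, however large $b$ is. By Proposition \ref{prop:inv} at level $k$, the displayed sum is $o(q/\|q\beta\|)$, uniformly in $J$.

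The last $r$ elements of $J$ contribute $o(q)$. Indeed, by Lemma \ref{lem:split}(i), Proposition \ref{prop:global} and $\sup P_k\to0$, the sums $S_i(x)$ visit an interval of fixed length only $o(q)$ times during any $q$ consecutive times. Altogether
\[
\Bigl|\int\Delta\,d\lambda\Bigr|\le\frac\ell{q_n}\cdot\frac{Cq_n}{q_{k+1}}\cdot o\Bigl(\frac q{\|q\beta\|}\Bigr)=o(1),
\]
because $\ell q\le q_{k+1}\|q\beta\|$.

\emph{Step 3: conclusion.} By Step 2, each vague limit point of the measures $\lambda$ is translation invariant, so it equals $\kappa'\mu$ for some $\kappa'\ge0$. Since $\mu\{(y,u):|u|\le L\}=2L+O(1)$, letting $L\to\infty$ in \eqref{eq:strip} gives $\kappa'=\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:class}}

Condition (a) implies that $\beta\notin\Z\alpha+\Z$ and that $\max_{k<n}\ell_k=o(\sigma_n)$. So it implies (d), by Proposition \ref{prop:gauss}. To deduce (c) from (d), fix $G\ge0$ with $\int G\,d\mu=1$, and integrate \eqref{eq:LLT} with respect to $\mu/\sigma_n$ over the points $z$ for which $(v-A_n(x))/\sigma_n$ lies in a given bounded interval. Clearly (c) implies (b).

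It remains to show that (b) implies (a). Suppose that $(S_i(x)-\mathsf A_N)/\mathsf B_N$ converges in law to a non-constant $Y$. The sums are then unbounded, so $\beta\notin\Z\alpha+\Z$ and $\sigma_n^2\asymp V_n\to\infty$.

The variables $h_n/\sigma_n$ have mean $0$ and variance $1$. Their norms $\|\cdot\|_*$ are bounded, by the proof of Proposition \ref{prop:var}. Every limit point in law has the same three properties. By Lemma \ref{lem:split}(i) and the theorem on convergence of types, it is also an increasing affine image of $Y$. So there is only one limit point, and after adjusting $\mathsf A_N$ and $\mathsf B_N$ we may assume that $h_n/\sigma_n\to Y$ in law. In particular $\phi(t)=\E e(tY)$ is an entire function.

By \eqref{eq:time} and Lemma \ref{lem:split}(i), if $i$ is uniform in $[0,Mq_n)$, then $S_i(x)-A_n(x)$ is within $CM$ of $h_n$. Also, the temporal laws for $N$ and $N+1$ differ by $O(1/N)$ in total variation. Convergence of types therefore gives
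\begin{equation}\label{eq:types}
\mathsf B_{Mq_n}\sim\sigma_n\quad\text{whenever }1\le M=o(\sigma_n),\qquad\mathsf B_{N+1}\sim\mathsf B_N .
\end{equation}

Suppose that (a) fails. Then $\ell_n/\sigma_n$ is bounded below along a subsequence, to which we restrict. Since $h_{n+1}\approx h_n\oplus\ell_nU$, we have $\sigma_{n+1}^2\sim\sigma_n^2+\ell_n^2/12$. So we may assume that $\sigma_{n+1}\ge s_0\sigma_n$ for some $s_0>1$, and that $\sigma_{n+1}/\ell_n\to t_0\in(0,\infty)$. As $\E e(U)=0$,
\[
\phi(t_0)=\lim\E e(h_{n+1}/\ell_n)=0 .
\]

Now fix $1<s<s_0$ and let $M_n=\lceil\sqrt{\sigma_n}\,\rceil$. For large $n$ we have $M_n\le\ell_n\le a_{n+1}$. By \eqref{eq:types} there are $N\in[M_nq_n,q_{n+1}]$ with $\mathsf B_N/\sigma_n\to s$. Cut $[0,N)$ into intervals of length $q_n$ and a remainder, and apply Lemma \ref{lem:split}(i) to each full interval. This gives
\[
\Bigl|\frac1N\sum_{i<N}e\bigl(t_0S_i(x)/\sigma_n\bigr)\Bigr|\le\bigl|\E e(t_0h_n/\sigma_n)\bigr|+\frac{Ct_0}{\sigma_n}+\frac1{M_n}.
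\]
The left side tends to $|\phi(st_0)|$ and the right side to $|\phi(t_0)|=0$. Thus the entire function $\phi$ vanishes on $(t_0,s_0t_0)$. This contradicts $\phi(0)=1$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:io}, condition (a) holds whenever the $\ell_k$ are bounded and $\beta\notin\Z\alpha+\Z$. This gives the first claim of (i). If $\beta$ is badly approximable with respect to $\alpha$, Lemma \ref{lem:run} shows that the runs of indices with $\ell_k\le1/10$ have bounded length. Hence $V_n\asymp_{\alpha,\beta}n\asymp_\alpha\log N$.

For (ii), let $\beta=\sum_{j\in\mathcal J}\delta_j$, where $\mathcal J$ is a nonempty subset of $\{4,8,12,\dots\}$. Since $\eta_{j+2}\le\eta_j/2$, different sets give different numbers in $(0,1)$. From $q_k\delta_j\equiv q_j\delta_k\pmod1$ we get
\[
\|q_k\beta\|\le\eta_k\sum_{j\le k}q_j+q_k\sum_{j>k}\eta_j\le Cq_k\eta_k\le C/a_{k+1}.
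\]
So the $\ell_k$ are bounded. Only countably many of these numbers lie in $\Z\alpha+\Z$.

For (iii), take $z=0$ in \eqref{eq:LLT} and use Proposition \ref{prop:gauss}(i).
\end{proof}

\subsection{A non-Gaussian limit for two intervals}

We end by showing that, for general step functions, a temporal DLT need not be a CLT.

\begin{prop}\label{prop:example}
There are an irrational $\alpha$, a number $0<\beta<1/2$ and a point $x$ such that the Birkhoff sums of $\tilde f=\ind_{[0,\beta)}-\ind_{[\beta,2\beta)}$ satisfy a temporal DLT along the orbit of $x$, with a limit that has no atoms and is not Gaussian.
\end{prop}

\begin{proof}
Take $a_1=1$ and $a_{k+1}=k^3$ for $k\ge1$. Since $q_{k+1}\ge k^3q_k$, nested intervals give $\beta\in(0,1/2)$ and $x$ with
\[
\theta_k:=\{q_k\beta\}=1/k+O(k^{-3}),\qquad\{q_kx\}=1/2+O(k^{-3}).
\]
We have $\tilde f=f-f(\cdot-\beta)$. The functions $\tilde h_k=h_k-h_k(\cdot-\beta)$ satisfy \eqref{eq:time} and \eqref{eq:space} for $\tilde f$, with doubled constants. So Lemma \ref{lem:split} applies to them. By \eqref{eq:tent},
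\[
\tilde h_{k+1}-\tilde h_k=W_k-\E W_k+O(1),\qquad W_k(y)=(-1)^kk^3\max\bigl\{0,\theta_k-|\{q_ky\}-\theta_k|\bigr\}.
\]
Thus, up to an additive constant, $\tilde h_n$ is within $O(n)$ of $W_1\oplus\dots\oplus W_{n-1}$.

For large $k$, the variable $(-1)^kW_k$ vanishes with probability $1-2\theta_k$, and is otherwise uniform on $[0,k^2+O(1)]$. Taking logarithms and passing to the limit in a Riemann sum, we find
\[
\prod_{k<n}\E e(tW_k/n^2)\longrightarrow\exp\int_0^1\Bigl(\frac{\sin2\pi ts}{2\pi ts}-1\Bigr)\frac{ds}s .
\]
The limit is continuous and has exact order $1/|t|$ at infinity. So it is the characteristic function of a non-Gaussian variable $Y$ without atoms.

Now let $q_{n-1}<N\le q_n$ and $j=n-\lfloor\sqrt n\rfloor$. For $i<N$, the Birkhoff sum of $\tilde f$ at time $i$ equals
\[
\tilde h_j(x+i\alpha)+\sum_{j\le k<n}W_k(x+i\alpha)+O(\sqrt n),
\]
up to a constant independent of $i$. The point $q_k(x+i\alpha)\equiv q_kx+i\delta_k$ starts near $1/2$ and moves around the circle in steps of length $\eta_k<\theta_k$. Hence, whatever the value of $N$, the proportion of $i<N$ with $W_k(x+i\alpha)\ne0$ is $O(1/k)$. So the middle sum vanishes outside a proportion $O(n^{-1/2})$ of the times. Since $q_j=o(N)$ and $j\sim n$, Lemma \ref{lem:split}(i) gives a temporal DLT with $\mathsf B_N=n^2$ and limit $Y$.
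\end{proof}

\end{document}
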